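\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Classification of Schr\"odinger equations\\ with exact semiclassical propagators\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We study when the semiclassical (Van Vleck) formula for the propagator is exact for a particle in~$\mathbb R^n$ in a smooth time-dependent electromagnetic field.
For $n\leqslant7$ we prove, with no assumptions on the field, that this happens only if the Lagrangian is quadratic up to a gauge transformation.
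The same is proved in every dimension under a one-sided bound on the electric potential that is weaker than the standard condition for self-adjointness.
For current-free magnetic fields, the result is local and requires no bounds.
We also show that for a non-quadratic potential in any dimension, the semiclassical series does not terminate at any order, and we extend this assertion to magnetic fields of polynomial growth under the same one-sided bound.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The expression of the quantum propagator in terms of the classical action goes back to Van Vleck~\cite{VanVleck} and, in the context of path integrals, to Morette~\cite{Morette}.
For the Schr\"odinger equation
\begin{gather}\label{eq:Schr}
{\rm i}\hbar\psi_t=\tfrac12\big({-{\rm i}}\hbar\nabla-A(t,x)\big)^2\psi+V(t,x)\psi
\end{gather}
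in $n$ space variables, it reads
\begin{gather}\label{eq:VV}
K_0(t,x;s,y)=(2\pi{\rm i}\hbar)^{-n/2}\det(-S_{xy})^{1/2}\,{\rm e}^{{\rm i}S/\hbar}.
\end{gather}
Here $S$ is the action of the Lagrangian $\frac12|\dot x|^2+A\cdot\dot x-V$ on the classical trajectory from $(s,y)$ to $(t,x)$.
In general, $K_0$ is only the first term of a series in powers of~$\hbar$, whose construction is presented in~\cite{JohnsonFreyd}.
For quadratic Lagrangians, it is exact~\cite{FeynmanHibbs}.

The converse problem has been discussed for sixty years.
The suggestion of~\cite{CluttonBrock} that path integrals always reduce to sums over classical paths was refuted in~\cite{BerryMount}.
Schulman~\cite{Schulman68} and Dowker~\cite{Dowker} found that such a sum is exact for the free motion on compact Lie groups.
Therefore, exactness does not imply the linearity of the equations of motion for general Hamiltonians.
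The question of which systems have this property is left open in the book~\cite{Schulman81}.

The closest result that we know is due to Semiz and D\"uzta\c s~\cite{SemizDuztas}.
They proved that $V$ is quadratic if $n=1$, $A=0$ and, in addition, the amplitude of the propagator does not depend on~$x$.
At the same time, exactness only means that the amplitude in~\eqref{eq:VV} is harmonic in~$x$, which is a much weaker condition for $n\geqslant2$.
This difference has recently been debated in connection with~\cite{LohmillerSlotine}.
The assertion that only quadratic Hamiltonians have exact kernels is quoted without proof in~\cite{Vattay}, see also~\cite{Zheng}, whereas~\cite{LohmillerSlotineReply} objects that harmonicity is the only requirement.
To the best of our knowledge, \emph{no proof of this assertion is available for $n\geqslant2$}, even for $A=0$.

The purpose of the present paper is to prove it for equations of the form~\eqref{eq:Schr}.
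For smooth fields on~$\mathbb R^n$ with $n\leqslant7$, and thus for a particle in the physical space, no additional assumptions are needed.
For arbitrary~$n$, it suffices that the negative part of the electric potential is $o(|x|^4)$, the magnetic field being unrestricted.
This covers the standard setting of the problem, where a lower bound of order $-|x|^2$ is imposed to ensure essential self-adjointness~\cite{IkebeKato}.
If the magnetic field is current-free, then the result holds in any domain and in any dimension.
In particular, it applies to many-particle systems with arbitrary interaction potentials.
Moreover, we prove for two wide classes of fields that adding finitely many corrections to~\eqref{eq:VV} never makes it exact in the non-quadratic case.
The cases that we do not cover are specified in Section~\ref{sec:Concl}.

The proofs use two families of equivalence transformations.
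Gauge transformations parameterized by the source point reduce the problem to a recursion, from which we derive that the fields are polynomial.
Limits of scalings then map each non-quadratic candidate to an equation with homogeneous coefficients, and such equations are excluded by positivity arguments.
Deriving necessary conditions from Taylor expansions at the source point is a classical tool in the study of Huygens' principle~\cite{Gunther}.

The paper has the following structure.
In Section~\ref{sec:Series}, we state the classification problem and reduce it, for polynomial magnetic fields, to the homogeneous case.
Terminating semiclassical series are considered in Section~\ref{sec:Term}, see Theorem~\ref{thm:Term}.
Exact kernels are classified in Section~\ref{sec:Exact}, see Theorem~\ref{thm:Exact}.
Section~\ref{sec:Concl} contains a discussion of the results.

\section{Semiclassical series and equivalence transformations}\label{sec:Series}

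Let $\mathcal S$ be the class of equations~\eqref{eq:Schr} whose arbitrary elements $A=(A_1,\dots,A_n)$ and~$V$ are real smooth functions on $\mathcal I\times\Omega$ that do not depend on~$\hbar$.
Here $\mathcal I$ is an open interval and $\Omega\subseteq\mathbb R^n$ is a connected open set.
Assuming summation over repeated indices, we denote
\[
F_{ij}=\p_iA_j-\p_jA_i,\quad E=-\nabla V-A_t,\quad J_j=\p_iF_{ij},\quad \rho=\dv E.
\]
The current~$J$ satisfies $\dv J=0$ and, by the Bianchi identity, $\Delta F_{ij}=\p_iJ_j-\p_jJ_i$.
The subclass~$\mathcal Q$ of \emph{quadratic} equations is singled out by the conditions that $F$ does not depend on~$x$ and $E$ is affine in~$x$.
Equivalently, $A$ is affine and $V$ is at most quadratic in~$x$ up to a local gauge transformation.

\subsection{Statement of the classification problem}

We put $\tau=t-s$, $z=x-y$ and $\eta={\rm i}\hbar$, and call the set $\{\tau=0,\,z=0\}$ the diagonal.
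After rescaling time to the unit interval, the two-point problem for trajectories becomes a regular perturbation of that for straight lines.
Hence near the diagonal there is a unique short trajectory from $(s,y)$ to $(t,x)$, and the functions
\[
\sigma=S-\frac{|z|^2}{2\tau},\qquad a_0=\det(-\tau S_{xy})^{1/2}
\]
are smooth there, with $a_0=1$ at $\tau=0$.
The \emph{semiclassical series} is the formal solution $(2\pi\eta\tau)^{-n/2}{\rm e}^{-S/\eta}\sum_{\ell\geqslant0}\eta^\ell a_\ell$ of~\eqref{eq:Schr}.
Its terms satisfy
\begin{gather}
S_t+\tfrac12|\nabla S-A|^2+V=0,\label{eq:HJ}\\
\Big(\p_t+(\nabla S-A)\cdot\nabla+\tfrac12\dv(\nabla S-A)-\frac n{2\tau}\Big)a_\ell=\tfrac12\Delta a_{\ell-1},\quad a_{-1}:=0,\label{eq:Transport}
\end{gather}
where $\nabla$ and $\Delta$ act on~$x$.
The functions $a_\ell=O(\tau^\ell)$, $\ell\geqslant1$, are obtained by integration along the short trajectory.
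All $a_\ell$ are gauge invariant and smooth near the diagonal, and they are analytic if $A$ and~$V$ are analytic.
Solving~\eqref{eq:HJ} and~\eqref{eq:Transport} in powers of~$\tau$ shows that the Taylor coefficients of~$a_\ell$ in $(\tau,z)$ are universal polynomials in the derivatives of~$A$ and~$V$ at $(s,y)$.

\begin{definition}
For $N\geqslant0$, the subclass $\mathcal T_N\subset\mathcal S$ consists of the equations with $a_\ell=0$ near the diagonal for all $\ell>N$.
We say that the semiclassical series of such an equation \emph{terminates}.
For equations from~$\mathcal T_0$, we say that the Van Vleck kernel is \emph{exact}.
\end{definition}

Thus, exactness means that $\Delta a_0=0$.
Equivalently, $K_0$ solves~\eqref{eq:Schr} near the diagonal for some, and then for every, $\hbar\ne0$.
This condition is necessary for $K_0$ to coincide with the propagator at short times, whatever boundary conditions are chosen.
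For quadratic equations, $a_0$ does not depend on~$x$, and hence
\[
\mathcal Q\subseteq\mathcal T_0\subseteq\mathcal T_1\subseteq\cdots.
\]
The problem is whether these inclusions are equalities.

\subsection{Radial gauge}

For each source point~$y$, a gauge transformation maps~\eqref{eq:Schr} near~$y$ to the radial (Fock--Schwinger) gauge
\[
A^y_j=\int_0^1\lambda z_iF_{ij}(t,y+\lambda z)\dd\lambda,\qquad
V^y=-\int_0^1z\cdot E(t,y+\lambda z)\dd\lambda,
\]
in which $z\cdot A^y=0$.
In this gauge, we put
\[
D=A^y\cdot\nabla,\quad b=\dv A^y,\quad \tilde D=D+\tfrac12b,\quad U=V^y+\tfrac12|A^y|^2.
\]
Let $f_{[m]}$ denote the homogeneous part of degree~$m$ of the Taylor series of~$f$ in~$z$. Then
\begin{gather}\label{eq:bV}
b_{[m]}=-\frac{z\cdot J_{[m-1]}}{m+2},\qquad V^y_{[m]}=-\frac{z\cdot E_{[m-1]}}m .
\end{gather}
By $\langle f\rangle$ we denote the mean of a polynomial $f(z)$ with respect to the standard Gaussian measure.
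Integration by parts gives
\begin{gather}\label{eq:Gauss}
\langle Df\rangle=-\langle bf\rangle,\qquad \langle h\,\Delta f\rangle=(m-l)\langle hf\rangle.
\end{gather}
In the second identity, $f$ is homogeneous of degree~$m$, and $h$ is harmonic and homogeneous of degree~$l$.
In particular, homogeneous harmonic polynomials of different degrees are orthogonal.

In the radial gauge, $\sigma=O(\tau)$.
Therefore, $w:={\rm e}^{-\sigma/\eta}\sum_\ell\eta^\ell a_\ell$ defines a formal series in $(\tau,z)$ whose coefficients are Laurent polynomials in~$\eta$.
It is the unique formal solution of
\[
(\tau\p_\tau+z\cdot\nabla)w=\tau\big(\tfrac12\eta\Delta+\tilde D+\eta^{-1}U\big)w,\qquad w|_{\tau=0}=1.
\]
We replace $\eta$ by $\theta=\eta\tau$ and write $w=\sum_{m\geqslant0}\tau^mw_m(\theta,z)$, where $w_m$ contains only powers $\theta^\ell$ with $\ell\geqslant-m/2$.
Let $\tilde D^{(i)}$ and $U^{(i)}$ be the coefficients of~$\tau^i$ in~$\tilde D$ and~$U$. Then
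\begin{gather}\label{eq:Rec}
w_0=1,\qquad w_m=R_m\sum_{i\geqslant0}\big(\tilde D^{(i)}w_{m-1-i}+\theta^{-1}U^{(i)}w_{m-2-i}\big),\quad m\geqslant1,
\end{gather}
where terms with negative subscripts are omitted, and $R_m$ is the inverse of $m+\theta\p_\theta+z\cdot\nabla-\frac12\theta\Delta$.
As can be checked on the functions $\theta^\ell{\rm e}^{k\cdot z}$,
\[
(R_mg)(\theta,z)=\int_0^1\lambda^{m-1}\,\mathbb E\,g\big(\lambda\theta,\lambda z+\sqrt\theta\,\beta_\lambda\big)\dd\lambda.
\]
Here $\beta$ is the standard Brownian bridge in~$\mathbb R^n$, with the covariance $\lambda(1-\mu)$ for $\lambda\leqslant\mu$, and expectations are computed termwise.
Composing two such operators, we get for $f=f(z)$
\begin{gather}\label{eq:Double}
R_4\big(\theta^{-1}fR_2(\theta^{-1}f)\big)\big|_{z=0}
=\theta^{-2}\iint_{0<\lambda<\mu<1}\mathbb E\,f(\sqrt\theta\beta_\lambda)f(\sqrt\theta\beta_\mu)\dd\lambda\dd\mu.
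\end{gather}
By the definition of~$w$, \emph{for an equation from~$\mathcal T_N$, none of the series~$w_m$ contains powers of~$\theta$ higher than~$\theta^N$}.

\begin{lemma}\label{lem:First}
For an equation from~$\mathcal T_N$, we have $\Delta^{N+1}b=0$, $\Delta^{N+1}J=0$ and $\Delta^{N+2}F=0$.
\end{lemma}

\begin{proof}
Let $q=N+1$.
The coefficient of~$\theta^q$ in $w_1=\frac12R_1b$ is a nonzero multiple of $\int_0^1\lambda^q(1-\lambda)^q(\Delta^qb)(\lambda z)\dd\lambda$.
Hence the Taylor series of $\Delta^qb$ vanishes.
In view of~\eqref{eq:bV} and $\dv J=0$, its linear part is $-z\cdot\Delta^qJ(s,y)/(2q+3)$.
Since $(s,y)$ is arbitrary, $\Delta^qJ=0$, and thus $\Delta^{q+1}F=0$.
Then $F$ and~$b$ are analytic in~$x$, and $\Delta^qb=0$.
\end{proof}

We call a function~$f$ \emph{polyharmonic of order at most~$q$} if $\Delta^{q+1}f=0$.
Differentiation does not increase the order, and multiplication by a coordinate increases it by at most one.

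\subsection{Reduction to homogeneous equations}

\begin{lemma}\label{lem:Poly}
If the magnetic field of an equation from~$\mathcal T_N$ is polynomial in~$x$, with degree bounded on~$\mathcal I$, then $E(t,\cdot)$ is a polynomial for each $t\in\mathcal I$.
\end{lemma}

\begin{proof}
It suffices to consider the case where $\Omega$ is a ball and $V$ is the potential in the radial gauge at its center.
For every $y\in\Omega$, both $A^y$ and $U-V$ are polynomials in~$z$.
All bounds on degrees and orders in this proof are uniform in $(s,y)$.

By~\eqref{eq:Rec}, $w_1$ and $w_2-R_2(V/\theta)$ are polynomials of bounded degree in $\theta^{\pm1}$ and~$z$.
The coefficient of $\theta^{m-1}$ in $R_2(V/\theta)|_{z=0}$ is a positive multiple of $\Delta^mV(s,y)$.
Therefore, $V$ and all its $t$-derivatives are polyharmonic of bounded order.

Consider the series that are Laurent polynomials in~$\theta$ of bounded degree and polyharmonic in~$z$ of bounded order.
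Their space is preserved by the operators~$R_m$ and by differential operators with polynomial coefficients.
Hence it contains $w_2$, $w_3$ and the difference $w_4-R_4(\theta^{-1}VR_2(\theta^{-1}V))$.
As a result, the series~\eqref{eq:Double} with $f=V$ has bounded degree in~$\theta$.

We fix~$s$ and denote $H=\frac12\Delta$.
The expectation in~\eqref{eq:Double} is obtained by applying the operator
\[
\exp\theta\big(\lambda(1-\mu)H+\lambda(\mu-\lambda)H_1+(\mu-\lambda)(1-\mu)H_2\big)
\]
to the product $V\cdot V$, where $H_1$ and~$H_2$ act on the first and the second factors and $H$ acts on the entire product.
We expand the $\ell$th power of the exponent and evaluate the Dirichlet integrals.
With $v_i=H^iV$, this gives for all large~$\ell$
\begin{gather}\label{eq:Rational}
\sum_{i,j}\binom{i+j}i r_{ij}(\ell)\,H^{\ell-i-j}(v_iv_j)=0,\qquad r_{ij}(\ell):=\frac{(\ell-i)!\,(\ell-j)!}{\ell!\,(\ell-i-j)!}.
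\end{gather}

Suppose that $V$ is not a polynomial, and let $q$ be the greatest index for which $v_q$ is not a polynomial.
The products $v_iv_j$ with $\max(i,j)>q$ are polyharmonic and do not contribute to~\eqref{eq:Rational} for large~$\ell$.
Take a large~$M$ and apply $H^{M-\ell}$ to~\eqref{eq:Rational} for $\ell\leqslant M$.
At each point~$y$, the rational function
\[
\ell\mapsto\sum_{i,j\leqslant q}\binom{i+j}i r_{ij}(\ell)\,H^{M-i-j}(v_iv_j)
\]
has degree at most~$q$ and more than $q$ zeros. Thus, it vanishes identically.
The poles of~$r_{ij}$ are exactly $0,\dots,\min(i,j)-1$.
If $q\geqslant1$, then only $r_{qq}$ has a pole at $q-1$, and if $q=0$, then the sum has a single term.
In both cases, $H^{M-2q}(v_q^2)=0$.

Since $v_{q+1}$ is a polynomial, $v_q$ is the sum of a polynomial and a harmonic function~$h$.
It follows that $h^2$ is polyharmonic.
As $H^m(h^2)=|\nabla^mh|^2$, the function~$h$ is a polynomial, which contradicts the choice of~$q$.
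\end{proof}

For $k\in\{\frac12,1,\frac32,\dots\}$, let $\mathcal H_k$ be the class of equations~\eqref{eq:Schr} on~$\mathbb R^n$ where $A$ and~$V$ are time-independent homogeneous polynomials of degrees $k+1$ and $2k+2$, respectively, with $x\cdot A=0$ and $(A,V)\ne(0,0)$.
For noninteger~$k$, this means that $A=0$.

\begin{proposition}\label{pro:Reduction}
Let an equation from $\mathcal T_N\setminus\mathcal Q$ have a magnetic field that is polynomial in~$x$ for each~$t$.
Then there are $t_0\in\mathcal I$ and $k>0$ such that $A^0(t_0,\cdot)$ and $V^0(t_0,\cdot)$ are polynomials of degrees at most $k+1$ and $2k+2$,
and their homogeneous parts of these degrees define an equation from $\mathcal H_k\cap\mathcal T_N$.
\end{proposition}

\begin{proof}
The conditions defining~$\mathcal Q$ fail on a nonempty open set of values of~$t$.
By Baire's theorem, this set contains an interval where the degree of~$F$ is bounded.
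By Lemma~\ref{lem:Poly} and Baire's theorem again, $E$ is a polynomial of bounded degree on a smaller interval.
We restrict the equation to it, extend the fields to~$\mathbb R^n$ and pass to the radial gauge at the origin.
The equation remains in~$\mathcal T_N$ since the Taylor coefficients of~$a_\ell$ on the diagonal are polynomial in~$y$; only the vanishing of these coefficients is used below.

Let $k$ be the maximum over~$t$ of $\max(\deg A^0-1,\frac12\deg V^0-1)$, and let it be attained at~$t_0$. Then $k>0$.
The scaling
\[
x=\lambda\tilde x,\quad t=t_0+\lambda^{-k}\tilde t,\quad \hbar=\lambda^{k+2}\tilde\hbar,\quad
\tilde A=\lambda^{-k-1}A^0,\quad \tilde V=\lambda^{-2k-2}V^0
\]
preserves the form~\eqref{eq:Schr} and multiplies each~$a_\ell$ by a constant.
As $\lambda\to\infty$, the pair $(\tilde A,\tilde V)$ converges, with all derivatives, to the required homogeneous parts.
The Taylor coefficients of~$a_\ell$ with $\ell>N$ vanish in the limit as well, and the limit equation is analytic.
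\end{proof}

\section{Classification of equations with terminating semiclassical series}\label{sec:Term}

\begin{lemma}\label{lem:Positive}
An equation from~$\mathcal H_k$ with $A=0$ or with $V\geqslant0$ belongs to none of the classes~$\mathcal T_N$.
\end{lemma}

\begin{proof}
Let $y=0$.
For $\eta=1$, the series~$w$ is the short-time expansion of the heat kernel of $\frac12(\nabla+A)^2+V$ divided by the free heat kernel, where $A$ and~$V$ can be cut off outside a ball.
The Feynman--Kac--It\^o formula~\cite[Section~15]{Simon} represents this ratio as an expectation over Brownian bridges.
At $z=0$, in view of homogeneity, it gives the identity of formal series
\[
w|_{z=0}=\mathbb E\exp(-\varepsilon I_A+\varepsilon^2I_V),\qquad
I_A=\int_0^1A(\beta_\lambda)\circ\mathrm d\beta_\lambda,\quad I_V=\int_0^1V(\beta_\lambda)\dd\lambda,
\]
where $\varepsilon=\tau\theta^{k/2}$.
(Each coefficient in this identity is polynomial in~$A$, so the factor~$\rm i$ at~$A$ in the usual formulation is immaterial.)
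The coefficient of~$\varepsilon^{2r}$ is
\[
\sum_{i=0}^r\frac{\mathbb E\,I_A^{2i}I_V^{r-i}}{(2i)!\,(r-i)!}.
\]
For an equation from~$\mathcal T_N$, it vanishes if $kr>N$.
For even~$r$, all its terms are nonnegative under either of the assumptions.
Hence $I_A=I_V=0$ almost surely.

By the Cameron--Martin theorem, the same holds with $\beta$ replaced by $\beta+c\gamma$, where $c\in\mathbb R$ and $\gamma$ is a smooth loop based at the origin.
The leading coefficients in~$c$ give $\oint_\gamma A\cdot\mathrm dx=0$ and $\int_0^1V(\gamma)\dd\lambda=0$.
The first equality implies $F=0$ and thus $A=0$.
The second one, for loops that stay at a given point most of the time, implies $V=0$.
This contradicts the definition of~$\mathcal H_k$.
\end{proof}

For $\Omega=\mathbb R^n$, we use the gauge-invariant condition
\begin{gather}\label{eq:Bound}
\liminf_{|x|\to\infty}|x|^{-4}V^0(t,x)\geqslant0\quad\mbox{for each}\quad t\in\mathcal I.
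\end{gather}
It is satisfied if in some gauge $V\geqslant-o(|x|^4)$ and $A_t=o(|x|^3)$.

\begin{theorem}\label{thm:Term}
Let an equation from the class~$\mathcal S$ satisfy one of the following conditions:
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] $F$ does not depend on~$x$;
\item[\rm(ii)] $\Omega=\mathbb R^n$, $F(t,\cdot)$ is polynomially bounded for each~$t$, and~\eqref{eq:Bound} holds.
\end{enumerate}
Then its semiclassical series terminates if and only if it is quadratic.
\end{theorem}

\begin{proof}
Suppose that the equation belongs to $\mathcal T_N\setminus\mathcal Q$.
In case~(ii), $F(t,\cdot)$ is a tempered polyharmonic function by Lemma~\ref{lem:First}, and hence a polynomial.
Thus, in both cases Proposition~\ref{pro:Reduction} yields an equation from $\mathcal H_k\cap\mathcal T_N$.
In case~(i), it has $A=0$.
In case~(ii), either $A=0$, or $k\geqslant1$ and then $V\geqslant0$ by~\eqref{eq:Bound}.
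This contradicts Lemma~\ref{lem:Positive}.
\end{proof}

\section{Classification of equations with exact Van Vleck kernels}\label{sec:Exact}

For $N=0$, we first remove the restriction on the growth of~$F$ and then study the only homogeneous case that Lemma~\ref{lem:Positive} does not exclude.

\subsection{Constraints on the magnetic field}

We use the following complete contractions, which are functions of $(t,x)$:
\[
X_L=|\nabla^LF|^2,\quad Y_L=\nabla^{L-1}F\cdot\nabla^{L-1}\Delta F,\quad Z_L=|\nabla^{L-2}\Delta F|^2,\quad W_L=|\nabla^{L-1}J|^2.
\]

\begin{lemma}\label{lem:Second}
For an equation from~$\mathcal T_0$ and for any source point,
\begin{gather}
\langle U_{[2m+2]}\rangle=\frac{2m+3}{4(m+1)^2}\,\langle b_{[m]}^2\rangle,\quad m\geqslant1,\label{eq:MeanU}\\
X_L+(L+2)Y_L+\tfrac14L(L+3)Z_L=0,\quad L\geqslant2.\label{eq:XYZ}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:First}, the functions $b$, $b_t$, $J$ and $\Delta F$ are harmonic.
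Hence
\[
w_1=\sum_m\frac{b_{[m]}}{2(m+1)},\qquad w_2=R_2\big(\tilde Dw_1+\tfrac12b_t+U/\theta\big).
\]
By~\eqref{eq:Gauss}, we have $\langle(\tilde Dw_1)_{[2m]}\rangle=-\langle b_{[m]}^2\rangle/(4m+4)$ and $\langle(b_t)_{[2m]}\rangle=0$.
Put $B_m=\int_0^1\lambda^m(1-\lambda)^m\dd\lambda$.
The coefficient of~$\theta^m$ in $w_2|_{z=0}$ is
\[
B_{m+1}\langle U_{[2m+2]}\rangle-\frac{B_m}{8(m+1)}\langle b_{[m]}^2\rangle.
\]
It vanishes for $m\geqslant1$, and $B_m/B_{m+1}=2(2m+3)/(m+1)$. This proves~\eqref{eq:MeanU}.

Let us express~\eqref{eq:MeanU} for $m=1,2$ in terms of the fields. It follows from~\eqref{eq:bV} that
\[
\langle V^y_{[4]}\rangle=-\tfrac18\Delta\rho,\quad
\langle V^y_{[6]}\rangle=-\tfrac1{48}\Delta^2\rho,\quad
\langle b_{[1]}^2\rangle=\tfrac19W_1,\quad
\langle b_{[2]}^2\rangle=\tfrac18W_2-\tfrac1{32}Z_2.
\]
In the bilinear expressions below, primes mark the second factor and the operators acting on it.
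Put $\omega=\lambda\nabla+\mu\nabla'$, $p=\frac12(\lambda^2\Delta+\mu^2\Delta')$ and $q=\lambda\mu\nabla\cdot\nabla'$.
The definition of~$A^y$ gives
\[
\big\langle|A^y(\sqrt\theta z)|^2\big\rangle=\int_0^1\!\!\int_0^1\lambda\mu\,{\rm e}^{\theta(p+q)}(\theta\delta_{il}+\theta^2\omega_i\omega_l)F_{ij}F'_{lj}\dd\lambda\dd\mu.
\]
By the Bianchi identity, $\p_lJ_j\,F'_{lj}=\frac12\Delta F\cdot F'$ and $\p_lF_{ij}\,\p'_iF'_{lj}=\frac12\nabla F\cdot\nabla'F'$. Therefore,
\[
\omega_i\omega_lF_{ij}F'_{lj}=\lambda\mu\,J\cdot J'+(p+\tfrac12q)F\cdot F'.
\]
Up to the common factor $\lambda\mu$, the coefficients of~$\theta^2$ and~$\theta^3$ in the integrand are then
\[
(2p+\tfrac32q)F\cdot F'+\lambda\mu\,J\cdot J'\quad\mbox{and}\quad
(\tfrac32p^2+\tfrac52pq+q^2)F\cdot F'+\lambda\mu\,q\,J\cdot J'.
\]
Integrating and using $\Delta^2F=0$, we get
\[
\big\langle(|A^y|^2)_{[4]}\big\rangle=\tfrac16X_1+\tfrac14Y_1+\tfrac19W_1,\qquad
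\big\langle(|A^y|^2)_{[6]}\big\rangle=\tfrac1{16}X_2+\tfrac16Y_2+\tfrac3{64}Z_2+\tfrac1{16}W_2.
\]
Thus, the first two equations~\eqref{eq:MeanU} take the form
\begin{gather}\label{eq:Rho}
\Delta\rho=\tfrac23X_1+Y_1+\tfrac16W_1,\qquad
\Delta^2\rho=\tfrac32X_2+4Y_2+\tfrac{17}{12}Z_2+\tfrac13W_2.
\end{gather}
They hold at every point. In addition,
\[
\tfrac12\Delta X_L=X_{L+1}+Y_{L+1},\quad \tfrac12\Delta Y_L=Y_{L+1}+\tfrac12Z_{L+1},\quad
\tfrac12\Delta Z_L=Z_{L+1},\quad \tfrac12\Delta W_L=W_{L+1}.
\]
Subtracting the Laplacian of the first equation in~\eqref{eq:Rho} from the second one, we obtain
$\frac16X_2+\frac23Y_2+\frac5{12}Z_2=0$, which is~\eqref{eq:XYZ} with $L=2$.
The operator $\frac12\Delta$ maps the $L$th equation~\eqref{eq:XYZ} to the next one.
\end{proof}

The first equation in~\eqref{eq:Rho} agrees with the corresponding terms of the third heat coefficient computed by Gilkey~\cite{Gilkey}.

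\begin{proposition}\label{pro:Affine}
If $\Omega=\mathbb R^n$, or $J=0$, or $n\leqslant2$, then the magnetic field of an equation from~$\mathcal T_0$ is affine in~$x$.
\end{proposition}

\begin{proof}
For $n=1$, we have $F=0$.
If $J=0$, then $\Delta F=0$.
If $n=2$, then $J=(-\p_2F_{12},\p_1F_{12})$, and $\Delta J=0$ means that $\nabla\Delta F=0$.
In the last two cases, $Y_2=0$, and~\eqref{eq:XYZ} gives $X_2=0$.

Let $\Omega=\mathbb R^n$, and suppose that $X_2>0$ at a point, at which we evaluate all the quantities below.
The tensor $\nabla^LF$ is symmetric in the $L$ differentiation indices, and its trace $\nabla^{L-2}\Delta F$ is trace-free.
Let $\xi_L$ be the squared norm of the trace-free part of $\nabla^LF$.
Since $\Delta(|z|^2h)=2(n+2L-4)h$ for a homogeneous harmonic polynomial~$h$ of degree $L-2$, we have
\[
X_L=\xi_L+\frac{L(L-1)}{2(n+2L-4)}Z_L,\qquad Y_L^2\leqslant\xi_{L-1}Z_{L+1}.
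\]
Then~\eqref{eq:XYZ} implies
\begin{gather}\label{eq:Growth}
(\xi_L+\gamma_LZ_L)^2\leqslant(L+2)^2\xi_{L-1}Z_{L+1},\qquad
\gamma_L:=\frac{L(L+3)}4+\frac{L(L-1)}{2(n+2L-4)}.
\end{gather}
The left-hand side is positive for $L=2$.
By induction, $\xi_L>0$ and $Z_{L+1}>0$ for all $L\geqslant2$.
Estimating the left-hand side from below by $4\gamma_L\xi_LZ_L$, we get
\[
\frac{Z_{L+1}}{\xi_L}\geqslant\frac{4\gamma_L}{(L+2)^2}\,\frac{Z_L}{\xi_{L-1}},\quad L\geqslant3.
\]
Since $4\gamma_L=(L+2)^2+O(1)$, the product of the factors $4\gamma_L/(L+2)^2$ converges to a positive number.
Hence $\xi_{L-1}\leqslant CZ_L$ for $L\geqslant3$ with a constant~$C$.
Now~\eqref{eq:Growth} gives $\gamma_L^2Z_L\leqslant C(L+2)^2Z_{L+1}$, and therefore $Z_L\geqslant c^L(L!)^2$ for some $c>0$ and all $L\geqslant3$.

On the other hand, $\Delta F$ is harmonic on the entire~$\mathbb R^n$.
The Cauchy estimates on large balls give $Z_L=O\big(\epsilon^L(L!)^2\big)$ for every $\epsilon>0$, which is a contradiction.
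\end{proof}

\subsection{Homogeneous equations with linear magnetic fields}

Consider an equation from~$\mathcal H_1$.
In this subsection, its own gauge, which is radial at the origin, is used for all source points.
The symbols $D$, $\tilde D$, $b$, $U$ and $\langle\cdot\rangle$ refer to $y=0$.
Thus, $b=\kappa\cdot x$ with the constant vector $\kappa=-\frac13J$.
The functions $S$ and $a:=a_0$ depend on $(\tau,x,y)$, and the scaling symmetry gives
\begin{gather}\label{eq:Homog}
S(\tau,x,y)=\tau^{-3}S(1,\tau x,\tau y),\qquad a(\tau,x,y)=a(1,\tau x,\tau y).
\end{gather}

\begin{lemma}\label{lem:NoCurrent}
The class $\mathcal H_1\cap\mathcal T_0$ contains no equations with $\kappa=0$.
\end{lemma}

\begin{proof}
Let $b=0$ and $y=0$. Then $w_1=0$, $w_2=R_2(U/\theta)$ and $w_4=R_4(Dw_3+Uw_2/\theta)$.
By~\eqref{eq:Gauss}, the term $Dw_3$ does not contribute at the origin, and~\eqref{eq:Double} gives
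\[
w_4(\theta,0)=\frac{\theta^2}2\,\mathbb E\bigg(\int_0^1U(\beta_\lambda)\dd\lambda\bigg)^2.
\]
This expression vanishes. As in Lemma~\ref{lem:Positive}, we conclude that $U=0$.
Hence $S=|x|^2/(2\tau)$ and $a=1$ for $y=0$.

Now we vary the source point.
Put $P=-\tau\nabla_yS|_{y=0}$ and $Q=\nabla_ya|_{y=0}$.
Differentiating~\eqref{eq:HJ} and~\eqref{eq:Transport} with respect to~$y$, we obtain
\[
(\tau\p_\tau+x\cdot\nabla-1)P=\tau DP,\qquad (\tau\p_\tau+x\cdot\nabla)Q=\tau DQ+\tfrac12\Delta P,
\]
where the operators act componentwise.
By~\eqref{eq:Homog}, $P=\sum\tau^mP_m$ and $Q=\sum\tau^mQ_m$ with homogeneous polynomials~$P_m$ and~$Q_m$ of degrees $m+1$ and $m-1$. Therefore,
\[
P_0=x,\quad Q_0=0,\quad 2mP_m=DP_{m-1},\quad (2m-1)Q_m=DQ_{m-1}+\tfrac12\Delta P_m.
\]
Applying $\Delta$ to $x\cdot A=0$ shows that the constant vector $\Delta A$ vanishes.
With $C:=DA$, we find
\[
P_1=\tfrac12A,\quad P_2=\tfrac18C,\quad P_3=\tfrac1{48}DC,\quad P_4=\tfrac1{384}D^2C,\quad Q_1=0,\quad Q_2=\tfrac1{48}\Delta C.
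\]
By~\eqref{eq:Gauss}, the operator~$D$ is skew-symmetric with respect to $\langle\cdot\rangle$, and $\langle C\cdot\Delta C\rangle=\frac12\langle|\Delta C|^2\rangle$.
The same identities yield
\begin{gather*}
5\langle A\cdot Q_3\rangle=-\langle C\cdot Q_2\rangle+\langle A\cdot P_3\rangle=-\tfrac1{96}\langle|\Delta C|^2\rangle-\tfrac1{48}\langle|C|^2\rangle,\\
7\langle x\cdot Q_4\rangle=-\langle A\cdot Q_3\rangle+2\langle x\cdot P_4\rangle=\tfrac1{480}\langle|\Delta C|^2\rangle+\tfrac3{320}\langle|C|^2\rangle.
\end{gather*}
Since $\Delta a=0$, the cubic polynomial~$Q_4$ is harmonic, and thus $\langle x\cdot Q_4\rangle=0$.
Hence $C=0$.
Then $0=D(x\cdot A)=|A|^2+x\cdot C$ gives $A=0$, and $V=U=0$. This contradicts the definition of~$\mathcal H_1$.
\end{proof}

For $\kappa\ne0$, we continue the action from a neighborhood of the origin to the entire space.
The first step uses the auxiliary-polynomial argument familiar from transcendence theory.

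\begin{lemma}\label{lem:Algebraic}
For an equation from $\mathcal H_1\cap\mathcal T_0$, the germs $\Sigma(x)=S(1,x,0)$ and $\alpha(x)=a(1,x,0)$ are algebraic, and $\alpha\Sigma^k$ is polyharmonic for every integer $k\geqslant0$.
\end{lemma}

\begin{proof}
Put $f_k=\tau^{-n/2}aS^k$. The equations~\eqref{eq:HJ} and~\eqref{eq:Transport} can be written as
\[
|\nabla S|^2=-2(\p_\tau-D)S-2U,\qquad f_0\Delta S+2\nabla S\cdot\nabla f_0=-2(\p_\tau-\tilde D)f_0.
\]
Together with $\Delta f_0=0$, they imply
\[
\Delta f_k=-2k(\p_\tau-\tilde D)f_{k-1}-2k(k-1)Uf_{k-2}.
\]
The operators~$\tilde D$ and~$U$ increase the polyharmonic order by at most two and four, respectively.
By induction, $f_k$ has order at most~$3k$ in~$x$.
The substitution $x(t)\mapsto-x(\tau-t)$ preserves the action of paths on $[0,\tau]$, and thus $f_k(\tau,x,y)=f_k(\tau,-y,-x)$.
Hence $f_k$ has order at most~$3k$ in~$y$ and order at most~$6k$ as a function of $(x,y)\in\mathbb R^{2n}$.

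Set $\tau=1$.
For any real polynomial~$G$ of degree at most~$m$ in $2n+1$ variables, the function $aG(x,y,S)^2$ is polyharmonic of order at most $12m$ near the origin of~$\mathbb R^{2n}$.
The dimension of the space of such polynomials grows as $m^{2n+1}$.
The vanishing of the Taylor polynomial of degree $12m$ of $G(x,y,S)$ at the origin imposes only $O(m^{2n})$ linear conditions.
For large~$m$, we can therefore choose $G\ne0$ satisfying them.

By Pizzetti's formula~\cite{ACL}, the mean of a polyharmonic function~$f$ over the sphere of radius~$r$ centered at the origin is $\sum_ic_ir^{2i}\Delta^if(0)$ with universal constants~$c_i$.
Thus, the spherical mean of $aG^2$ is a polynomial in~$r$ of degree at most $24m$.
At the same time, it is $O(r^{24m+2})$, and hence it vanishes.
Since $a>0$, we get $G(x,y,S)=0$.
Therefore, $S$ is algebraic, and so are $a=\det(-S_{xy})^{1/2}$ and the restrictions of these analytic germs to $y=0$.
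\end{proof}

\begin{lemma}\label{lem:Dimension}
If $n\leqslant7$, then the class $\mathcal H_1\cap\mathcal T_0$ is empty.
\end{lemma}

\begin{proof}
In view of Lemma~\ref{lem:NoCurrent}, we can assume that $\kappa\ne0$, and thus $n\geqslant2$.
Let $\delta$ be a nonzero square-free real polynomial that vanishes at the complex zeros of the leading coefficients and of the discriminants of the minimal polynomials of~$\alpha$ and~$\Sigma$.
The set $\Gamma=\{x\in\mathbb R^n\mid\delta=0,\,\nabla\delta=0\}$ has dimension at most $n-2$.

We claim that the pair $(\alpha,\Sigma)$ can be continued real analytically along every path in $\mathbb R^n\setminus\Gamma$.
This is clear where $\delta\ne0$.
Near a point of $\{\delta=0\}\setminus\Gamma$, we use analytic coordinates $(x',\nu)$ with $\nu=\pm\delta$ and consider a branch obtained by continuation to the side $\nu>0$.
For this branch, each function $f=\alpha\Sigma^k$ is polyharmonic.
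On a fixed neighborhood, it has a convergent Puiseux expansion $\sum_ec_e(x')\nu^e$ with analytic coefficients and exponents bounded from below.
Suppose that there is an exponent $e\notin\{0,1,2,\dots\}$ with $c_e\not\equiv0$, and take the least one.
Then for every~$q$, the expansion of $\Delta^qf$ contains the term
\[
e(e-1)\cdots(e-2q+1)\,|\nabla\nu|^{2q}\big|_{\nu=0}\,c_e\,\nu^{e-2q},
\]
which cannot cancel. This contradicts polyharmonicity.
Hence all the functions $\alpha\Sigma^k$ are holomorphic in this neighborhood.
Since $\alpha\not\equiv0$ and $k$ is arbitrary, the meromorphic function~$\Sigma$ has no poles.
The claim follows.

The continuations of~$\Sigma$ form a finite covering of $\mathbb R^n\setminus\Gamma$.
By~\eqref{eq:HJ} and~\eqref{eq:Homog}, each of them satisfies
$\frac12|\nabla\Sigma|^2-A\cdot\nabla\Sigma+U=3\Sigma-x\cdot\nabla\Sigma$.
Their arithmetic mean~$u$ is a single-valued real analytic function on $\mathbb R^n\setminus\Gamma$, and by convexity
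\begin{gather}\label{eq:Sub}
\tfrac12|\nabla u|^2-A\cdot\nabla u+U\leqslant3u-x\cdot\nabla u.
\end{gather}
Thus, $|\nabla u|\leqslant C(1+|x|^2+|u|^{1/2})$, and the function $\big((1+|x|^2)^3+u^2\big)^{1/6}$ has bounded gradient.
Since almost every line misses~$\Gamma$, this function is Lipschitz.
Consequently, $u$ extends to a locally Lipschitz function on~$\mathbb R^n$, with $u=O(|x|^3)$ and $\nabla u=O(|x|^2)$ at infinity.

Let $\mathrm M_r$ denote the mean over the sphere $|x|=r$.
We write the coefficient of~$u$ at the normalized spherical harmonic $\sqrt n\,\kappa\cdot x/(|\kappa|r)$ as $r^3\chi(r)$.
The function~$\chi$ is bounded for $r\geqslant1$.
For almost all~$r$,
\begin{gather*}
r^{-4}\mathrm M_r|\nabla u|^2\geqslant(3\chi+r\chi')^2+(n-1)\chi^2\geqslant(n+8)\chi^2+3r(\chi^2)',\\
r^{-4}\mathrm M_r(-A\cdot\nabla u)=r^{-4}\mathrm M_r(bu)=\frac{|\kappa|}{\sqrt n}\chi,\qquad
r^{-4}\mathrm M_rU=\frac{\langle U\rangle}{n(n+2)}=\frac{5|\kappa|^2}{16n(n+2)}.
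\end{gather*}
Here we used the tangency of~$A$ to the spheres and~\eqref{eq:MeanU} with $m=1$.
Averaging~\eqref{eq:Sub} and minimizing $\frac12(n+8)\chi^2+|\kappa|\chi/\sqrt n$ with respect to~$\chi$, we obtain
\[
\frac{5|\kappa|^2}{16n(n+2)}-\frac{|\kappa|^2}{2n(n+8)}+\frac32r(\chi^2)'\leqslant\frac Cr,\quad r\geqslant1.
\]
We integrate this inequality against $\mathrm dr/r$ over $[1,R]$ and let $R\to\infty$.
Since $\chi$ is bounded, the constant term is nonpositive.
This means that $5(n+8)\leqslant8(n+2)$, i.e., $n\geqslant8$.
\end{proof}

\subsection{Classification result}

Combining the assertions of this section, we arrive at the main theorem.

\begin{theorem}\label{thm:Exact}
Let an equation from the class~$\mathcal S$ satisfy one of the following conditions:
\begin{enumerate}\itemsep=0ex
\item[\rm(i)] $\Omega=\mathbb R^n$ and $n\leqslant7$;
\item[\rm(ii)] $\Omega=\mathbb R^n$ and~\eqref{eq:Bound} holds;
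\item[\rm(iii)] $J=0$;
\item[\rm(iv)] $n\leqslant2$.
\end{enumerate}
Then its Van Vleck kernel is exact if and only if it is quadratic, i.e., the magnetic field is uniform and the electric field is affine in~$x$.
\end{theorem}

\begin{proof}
Suppose that the equation belongs to $\mathcal T_0\setminus\mathcal Q$.
Its magnetic field is affine by Proposition~\ref{pro:Affine}, and Proposition~\ref{pro:Reduction} maps it to an equation from $\mathcal H_k\cap\mathcal T_0$.
By Lemma~\ref{lem:Positive}, the latter equation has $A\ne0$.
As $\deg A\leqslant2$ and $k>0$, we have $k=1$, and its current is the constant vector $J(t_0)$.
In cases~(i) and~(iv), this contradicts Lemma~\ref{lem:Dimension}.
In case~(iii), it contradicts Lemma~\ref{lem:NoCurrent}.
In case~(ii), the homogeneous potential is nonnegative, which contradicts Lemma~\ref{lem:Positive}.
\end{proof}

\begin{remark}
It is essential that the potentials are real and do not depend on~$\hbar$.
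For a holomorphic potential $V=f(x_1+{\rm i}x_2)$, the Hessians of~$V$ are strictly triangular in a fixed complex basis, and hence $a_0=1$.
For $n=1$ and $V=\hbar^2/x^2$, the free kernel multiplied by $1-{\rm i}\hbar\tau/(xy)$ is an exact solution.
\end{remark}

\begin{remark}
Exactness for a single source point is not sufficient.
For $n=3$, $A=x_1(0,-x_3,x_2)$ and $V=-\frac12|A|^2$, we have $b=U=0$ at $y=0$.
The Van Vleck kernel with the source at the origin then coincides with the free kernel and solves~\eqref{eq:Schr}.
This is why the source point is varied in the proof of Lemma~\ref{lem:NoCurrent}.
\end{remark}

\section{Conclusion}\label{sec:Concl}

We have shown that quadratic Lagrangians exhaust the systems with exact Van Vleck kernels among all smooth electromagnetic fields on~$\mathbb R^n$ with $n\leqslant7$.
The same holds in every dimension for fields satisfying~\eqref{eq:Bound}.
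For purely potential forces, the classification is unconditional and stronger.
By Theorem~\ref{thm:Term}, a potential that is not quadratic on some ball produces nonzero semiclassical corrections of arbitrarily high order.
This applies, e.g., to the Coulomb potential and to its many-particle versions.

We have not settled two cases of the exactness problem.
The first one concerns fields on~$\mathbb R^n$ with $n\geqslant8$ that violate~\eqref{eq:Bound}.
The proof of Theorem~\ref{thm:Exact} reduces it to the finite-dimensional class~$\mathcal H_1$.
A non-quadratic example exists if and only if there is one with a linear magnetic field, a nonzero uniform current and a homogeneous quartic potential.
By~\eqref{eq:Rho}, this potential would have negative spherical mean, and by Lemma~\ref{lem:Algebraic}, the action would be algebraic.
We know no such example.

The second case concerns magnetic fields with nonzero current on proper subdomains of~$\mathbb R^n$, $n\geqslant3$.
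The identities~\eqref{eq:XYZ} remain valid there, but the proof of Proposition~\ref{pro:Affine} only shows that a non-affine magnetic field cannot be continued analytically to the entire space.

\end{document}
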